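\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ucodima}{\overline{co\,dim}_A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[A short proof of the localized fractional Hardy inequality]{A short proof of the localized fractional\\ Hardy inequality on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Dyda, Lehrb\"ack and V\"ah\"akangas that relates localized fractional Hardy inequalities to the upper Assouad codimension. The Hardy inequality is obtained by averaging the triangle inequality over one set and changing the order of integration. No capacities, coverings, Poincar\'e inequalities or maximal functions are used, and the assumptions of reverse doubling and $p>1$ turn out to be unnecessary. A separate argument shows that the sufficient condition is also necessary.
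\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a closed subset of a metric space $(X,d)$ carrying a doubling measure $\mu$, and let $0<s<1$ and $1\le p<\infty$. The localized fractional Hardy inequality for $E$ is the estimate
\begin{equation}\label{e.hardy}
\int_{B\setminus E}\frac{|u(x)|^p}{d(x,E)^{sp}}\,dx
\le C\int_{\lambda B}\int_{\lambda B}\frac{|u(x)-u(y)|^p}{d(x,y)^{sp}\mu(B(x,d(x,y)))}\,dy\,dx .
\end{equation}
It is required to hold, with fixed $C>0$ and $\lambda\ge1$, for all continuous $u\colon X\to\R$ vanishing on $E$ and all balls $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$. Integration is always with respect to $\mu$.

For $p>1$, Dyda, Lehrb\"ack and V\"ah\"akangas \cite[Theorems~5.2 and~5.3]{DLV} proved that \eqref{e.hardy} is governed by the upper Assouad codimension of $E$. If $X$ is complete, $\mu$ is reverse doubling and $\ucodima(E)<sp$, then \eqref{e.hardy} holds with $\lambda=3$. Conversely, without the two assumptions on the space, \eqref{e.hardy} for bounded continuous functions implies $\ucodima(E)\le sp$. The purpose of this note is to give a direct proof of both statements. We keep the constant $\lambda=3$ and the full class of continuous functions, we allow $p=1$, and we do not assume reverse doubling.

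The proof of sufficiency in \cite{DLV} has several stages. The codimension bound is converted into a lower bound for Hausdorff contents by \cite[Lemma~5.1]{Lehrback}, and then into a lower bound for capacities. A Maz$'$ya type inequality gives a boundary Poincar\'e inequality, this gives a pointwise Hardy inequality with an exponent below $p$, and the maximal theorem finally gives \eqref{e.hardy}. Here all of these stages are replaced by one computation. We average
\[
|u(x)|\le |u(x)-u(y)|+|u(y)|
\]
over points $y$ near $x$ that satisfy $d(y,E)<\varepsilon\,d(x,E)$. By the very definition of the codimension, the averaging costs a factor $\varepsilon^{-\eta}$ with $\eta<sp$. Integrating the kernel with respect to $x$ gains a factor $\varepsilon^{sp}$, so the term containing $|u(y)|$ can be absorbed. For the absorption, $x$ and $y$ have to range over the same set. A ball will not do in general, but the set
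\[
T=\{x\in X: d(x,w)+2d(x,E)<3r\}
\]
does, and it lies between $B$ and $3B$.

The idea of comparing $u(x)$ with values much closer to the boundary and then absorbing is not new. It was used by Dyda \cite{Dyda} for Lipschitz domains and developed by Dyda and V\"ah\"akangas \cite{DV}; on the half-line, the version that averages the triangle inequality is well known, see for instance \cite{Mironescu}. The inequalities in \cite{DV} are global. They rest on Whitney type families satisfying measure and counting conditions, which are verified for plump open sets in $\R^n$. The closest local result is due to Kline and V\"ah\"akangas \cite[Section~4]{KV}, who prove a variant of \eqref{e.hardy} for Lipschitz functions, also by absorption and without reverse doubling. Their argument uses Lewis' recursive truncation of $E$ \cite{Lewis}, a hole-filling lemma, the Maz$'$ya truncation method, a Whitney cover, Poincar\'e inequalities and the maximal theorem. Our contribution is to observe that Tonelli's theorem and the set $T$ make all these tools unnecessary.

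The note is arranged as follows. Section~\ref{s.preli} fixes the notation and records one estimate for the kernel. Section~\ref{s.hardy} contains the whole proof of the theorem: sufficiency is Theorem~\ref{t.suff} and necessity is Theorem~\ref{t.nec}. The last two sections are supplements. In Section~\ref{s.end} we improve the necessary condition to $\ucodima(E)<sp$, which therefore characterizes \eqref{e.hardy} in complete spaces. In Section~\ref{s.further} we recover the boundary Poincar\'e and pointwise Hardy inequalities \cite[Theorems~4.7 and~5.1]{DLV} as consequences of Theorem~\ref{t.suff}. The Sobolev--Poincar\'e and capacitary inequalities of \cite{DLV} are neither used nor reproved.

\section{Preliminaries}\label{s.preli}

In what follows, $\mu$ is a Borel measure on a metric space $(X,d)$, and there is a constant $c_D$ such that
\[
0<\mu(B(x,2r))\le c_D\,\mu(B(x,r))<\infty
\]
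for all $x\in X$ and $r>0$. Balls are open, $\lambda B(x,r)=B(x,\lambda r)$, and $u_B=\fint_B u\,dx$ is the mean value of $u$ over $B$. We use the standard fact that if such a space is complete, then its closed and bounded subsets are compact \cite[Proposition~3.1]{BB}. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $c_D$ and on the exponents and constants in the hypotheses.

The set $E\subset X$ is always closed and nonempty, and we write
\[
\delta(x)=d(x,E),\qquad E_\rho=\{x\in X:\delta(x)<\rho\}.
\]
If $E$ is a single point, then $\diam(E)$ is to be read as $\infty$ in all restrictions on radii. This is the convention of \cite{DLV} in the next definition, and without it \eqref{e.hardy} would be vacuous for such a set. The definition is due to K\"aenm\"aki, Lehrb\"ack and Vuorinen \cite{KLV}.

\begin{definition}
The upper Assouad codimension $\ucodima(E)$ is the infimum of the exponents $\eta\ge0$ such that, for some $c>0$,
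\begin{equation}\label{e.codim}
\mu(E_{\varepsilon R}\cap B(z,R))\ge c\,\varepsilon^\eta\mu(B(z,R))
\end{equation}
whenever $z\in E$, $0<R<\diam(E)$ and $0<\varepsilon<1$.
\end{definition}

For $a>0$, let
\[
K_a(x,y)=\frac{1}{d(x,y)^a\,\mu(B(x,d(x,y)))}\quad\text{if } x\ne y,\qquad K_a(x,x)=0.
\]
The following standard estimate is the only lemma needed for the main theorem.

\begin{lemma}\label{l.kernel}
Let $0<s<1$ and $1\le p<\infty$. For all $x\in X$ and $\rho>0$,
\[
\int_X\min\{1,d(x,y)/\rho\}^p\,K_{sp}(x,y)\,dy\le C\rho^{-sp}.
\]
The same bound holds if $y$ is fixed and the integration is with respect to $x$.
\end{lemma}

\begin{proof}
The annulus $\{y:2^j\rho\le d(x,y)<2^{j+1}\rho\}$ contributes at most $c_D\min\{1,2^{j+1}\}^p(2^j\rho)^{-sp}$. Since $0<s<1$, the sum over $j\in\Z$ is at most $C\rho^{-sp}$. For the second claim, the inclusion $B(y,d(x,y))\subset B(x,2d(x,y))$ gives $K_{sp}(x,y)\le c_DK_{sp}(y,x)$.
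\end{proof}

\section{Localized Hardy inequalities}\label{s.hardy}

We begin with sufficiency. An arbitrary exponent $t$ in the inner integral costs nothing and will be useful in Section~\ref{s.further}, so as in \cite{DLV} we write
\[
g_{u,s,t,A}(x)=\biggl(\int_A|u(x)-u(y)|^tK_{st}(x,y)\,dy\biggr)^{1/t}.
\]
The case $t=p$ of the next theorem is \eqref{e.hardy} with $\lambda=3$.

\begin{theorem}\label{t.suff}
Let $0<s<1$ and $1\le p,t<\infty$. Suppose that $X$ is complete and $\ucodima(E)<sp$. Then
\[
\int_{B\setminus E}\frac{|u(x)|^p}{\delta(x)^{sp}}\,dx\le C\int_{3B}g_{u,s,t,3B}(x)^p\,dx
\]
for every continuous $u\colon X\to\R$ vanishing on $E$ and every ball $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$.
\end{theorem}

\begin{proof}
Choose $\eta<sp$ for which \eqref{e.codim} holds, and put
\[
T=\{x\in X:d(x,w)+2\delta(x)<3r\},\qquad I=\int_{T\setminus E}\frac{|u(x)|^p}{\delta(x)^{sp}}\,dx.
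\]
Since $\delta(x)\le d(x,w)$, we have $B\subset T\subset 3B$ and $\delta<r$ on $T$. It is thus enough to prove that $I\le C\int_Tg^p\,dx$, where $g=g_{u,s,t,T}$.

We may assume that $I<\infty$. Indeed, replacing $u$ by $\max\{|u|-1/k,0\}$ does not increase $g$, and it makes $I$ finite because $\{x\in\overline T:|u(x)|\ge1/k\}$ is compact and disjoint from $E$. The general case then follows by monotone convergence as $k\to\infty$.

Let $0<\varepsilon<1$; the constants $C$ below do not depend on $\varepsilon$. Given $x\in T\setminus E$, put $R=\delta(x)/4<\diam(E)$, pick $z\in E$ with $4R\le d(x,z)<5R$, and let
\[
A=E_{\varepsilon R}\cap B(z,R).
\]
Every $y\in A$ satisfies $\delta(y)<\varepsilon R$ and $3R<d(x,y)<6R$, and hence
\[
d(y,w)+2\delta(y)<d(x,w)+8R=d(x,w)+2\delta(x)<3r.
\]
This shows that
\begin{equation}\label{e.inclusion}
A\subset\{y\in T:\delta(y)<\varepsilon\,d(x,y)\}.
\end{equation}
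For $y\in A$, doubling and \eqref{e.codim} give $\mu(B(x,d(x,y)))\le\mu(B(z,11R))\le C\varepsilon^{-\eta}\mu(A)$. As $d(x,y)<2\delta(x)$, it follows that
\begin{equation}\label{e.weight}
\frac{1}{\delta(x)^a\mu(A)}\le C\varepsilon^{-\eta}K_a(x,y)\qquad\text{for } y\in A\text{ and } a\in\{st,sp\}.
\end{equation}

Now average $|u(x)|\le|u(x)-u(y)|+|u(y)|$ over $y\in A$. By H\"older's inequality,
\[
\frac{|u(x)|}{\delta(x)^s}\le
\biggl(\int_A\frac{|u(x)-u(y)|^t}{\delta(x)^{st}\mu(A)}\,dy\biggr)^{1/t}
+\biggl(\int_A\frac{|u(y)|^p}{\delta(x)^{sp}\mu(A)}\,dy\biggr)^{1/p}.
\]
Using \eqref{e.weight}, \eqref{e.inclusion} and $u=0$ on $E$, we get
\[
\frac{|u(x)|^p}{\delta(x)^{sp}}\le C\varepsilon^{-\eta p/t}g(x)^p
+C\varepsilon^{-\eta}\int_{\{y\in T\setminus E\,:\,\delta(y)<\varepsilon d(x,y)\}}|u(y)|^pK_{sp}(x,y)\,dy.
\]
Integrate this over $x\in T\setminus E$. Tonelli's theorem and Lemma~\ref{l.kernel}, with $\rho=\delta(y)/\varepsilon$, yield
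\begin{align*}
I&\le C\varepsilon^{-\eta p/t}\int_Tg^p\,dx
+C\varepsilon^{-\eta}\int_{T\setminus E}|u(y)|^p\int_{\{x\,:\,d(x,y)>\delta(y)/\varepsilon\}}K_{sp}(x,y)\,dx\,dy\\
&\le C\varepsilon^{-\eta p/t}\int_Tg^p\,dx+C\varepsilon^{sp-\eta}I.
\end{align*}
Since $\eta<sp$, we can fix $\varepsilon$ so that $C\varepsilon^{sp-\eta}\le1/2$. Subtracting $I/2$ from both sides finishes the proof.
\end{proof}

For the converse we use, up to scaling, the test function of \cite[Theorem~5.3]{DLV}, where the idea is traced to \cite{Dyda}. Its energy can be read off from Lemma~\ref{l.kernel}, with no further decomposition.

\begin{theorem}\label{t.nec}
Let $0<s<1$, $1\le p<\infty$ and $\lambda\ge1$. Suppose that \eqref{e.hardy} holds for every bounded Lipschitz function $u$ vanishing on $E$ and every ball $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$. Then \eqref{e.codim} holds with $\eta=sp$. In particular, $\ucodima(E)\le sp$.
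\end{theorem}

\begin{proof}
Let $w\in E$, $0<\rho<R<\diam(E)$ and $B=B(w,R/\lambda)$. The function $u=\min\{1,\delta/\rho\}$ is $(1/\rho)$-Lipschitz, takes values in $[0,1]$ and equals $1$ outside $E_\rho$. Therefore
\[
|u(x)-u(y)|^p\le\bigl(\chi_{E_\rho}(x)+\chi_{E_\rho}(y)\bigr)\min\{1,d(x,y)/\rho\}^p.
\]
By Lemma~\ref{l.kernel}, the right-hand side of \eqref{e.hardy} is at most $C\rho^{-sp}\mu(E_\rho\cap\lambda B)$. The left-hand side is at least $\int_{B\setminus E_\rho}\delta^{-sp}\,dx$. Adding $\rho^{-sp}\mu(E_\rho\cap B)$ to both sides, we obtain
\begin{equation}\label{e.test}
\int_B\max\{\delta(x),\rho\}^{-sp}\,dx\le C\rho^{-sp}\mu(E_\rho\cap B(w,R)).
\end{equation}
The integrand is at least $R^{-sp}$, and $\mu(B)\ge c\,\mu(B(w,R))$ by doubling. This gives \eqref{e.codim} with $\eta=sp$ and $\varepsilon=\rho/R$.
\end{proof}

\section{Strict codimension bounds}\label{s.end}

Inequality \eqref{e.test} also excludes the case $\ucodima(E)=sp$, which is left undecided in \cite{DLV}. Self-improvement of this kind is familiar from the work of Koskela and Zhong \cite{KZ}. In complete geodesic spaces, Canto and V\"ah\"akangas \cite{CV} derive a strict codimension bound from a Haj{\l}asz capacity density condition, and Ihnatsyeva, Mohanta and V\"ah\"akangas \cite{IMV} prove self-improvement of pointwise fractional Hardy inequalities for a range of parameters. Eriksson-Bique and Kline \cite{EK} treat fractional Hardy inequalities on bounded open sets in complete doubling spaces.

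Our argument needs only the doubling property. For $0<\varepsilon\le1$, let
\[
\phi(\varepsilon)=\inf\biggl\{\frac{\mu(E_{\varepsilon R}\cap B(w,R))}{\mu(B(w,R))}: w\in E,\ 0<R<\diam(E)\biggr\}.
\]
This function is nondecreasing, $\phi(1)=1$, and \eqref{e.codim} says that $\phi(\varepsilon)\ge c\,\varepsilon^\eta$. A routine packing argument shows that $\phi$ is almost supermultiplicative.

\begin{lemma}\label{l.mult}
If $0<\varepsilon\le1/2$ and $0<\theta\le1$, then $\phi(\varepsilon\theta)\ge c_D^{-4}\phi(\varepsilon)\phi(\theta)$.
\end{lemma}

\begin{proof}
Let $w\in E$ and $0<R<\diam(E)$. Take a maximal family of points $w_i\in E\cap B(w,R/2)$ with mutual distances at least $2\varepsilon R$. The balls $B_i=B(w_i,\varepsilon R)$ are disjoint subsets of $B(w,R)$, so there are at most countably many of them. Each point of $E_{\varepsilon R/4}\cap B(w,R/4)$ is within distance $\varepsilon R/4$ of $E\cap B(w,R/2)$, and by maximality it belongs to some $4B_i$. Hence
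\begin{align*}
\mu(E_{\varepsilon\theta R}\cap B(w,R))&\ge\phi(\theta)\sum_i\mu(B_i)
\ge c_D^{-2}\phi(\theta)\,\mu(E_{\varepsilon R/4}\cap B(w,R/4))\\
&\ge c_D^{-4}\phi(\theta)\phi(\varepsilon)\,\mu(B(w,R)).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t.strict}
Under the hypotheses of Theorem~\ref{t.nec}, we have $\ucodima(E)<sp$. Consequently, if $X$ is complete, then the localized Hardy inequality \eqref{e.hardy} holds for some $C$ and $\lambda$ if and only if $\ucodima(E)<sp$.
\end{theorem}

\begin{proof}
Take $\rho=\varepsilon R$ in \eqref{e.test}, where $0<\varepsilon<1/\lambda$. By Theorem~\ref{t.nec}, we have $\mu(E_\tau\cap B)\ge c(\tau/R)^{sp}\mu(B)$ for $0<\tau<R/\lambda$. Thus
\[
\int_B\max\{\delta(x),\rho\}^{-sp}\,dx
=sp\int_{\varepsilon R}^\infty\mu(E_\tau\cap B)\,\frac{d\tau}{\tau^{1+sp}}
\ge cR^{-sp}\mu(B)\log\frac1{\lambda\varepsilon},
\]
and \eqref{e.test} together with doubling gives $\phi(\varepsilon)\ge c\,\varepsilon^{sp}\log(1/(\lambda\varepsilon))$.

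We can therefore fix $0<\varepsilon\le1/2$ with $c_D^{-4}\phi(\varepsilon)>\varepsilon^{sp}$, and then $0<\eta<sp$ with $c_D^{-4}\phi(\varepsilon)\ge\varepsilon^\eta$. Lemma~\ref{l.mult} and induction show that $\phi(\varepsilon^k)\ge\varepsilon^{k\eta}$ for $k=0,1,2,\dots$. By monotonicity, $\phi(\theta)\ge\varepsilon^\eta\theta^\eta$ for all $0<\theta<1$, so $\ucodima(E)\le\eta<sp$. The last assertion now follows from Theorem~\ref{t.suff}.
\end{proof}

\section{Boundary Poincar\'e and pointwise Hardy inequalities}\label{s.further}

The two inequalities from which \eqref{e.hardy} is deduced in \cite{DLV} can now be deduced from Theorem~\ref{t.suff} instead. In this section $0<s<1$, $1\le p,t<\infty$, the space $X$ is complete, $\ucodima(E)<sp$, and $u$ is a continuous function vanishing on $E$. For a ball $B$ of radius $r$, put
\[
G(B)=r^s\biggl(\fint_Bg_{u,s,t,B}(x)^p\,dx\biggr)^{1/p}.
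\]
For distinct $x,y\in B$ we have $d(x,y)<2r$ and $B(x,d(x,y))\subset3B$, so $1/\mu(B)\le Cr^{st}K_{st}(x,y)$. H\"older's inequality then gives the basic Poincar\'e inequality (compare \cite[Lemma~2.2]{DLV})
\begin{equation}\label{e.poinc}
\fint_B|u(x)-u_B|\,dx\le\fint_B\biggl(\fint_B|u(x)-u(y)|^t\,dy\biggr)^{1/t}dx\le C\,G(B).
\end{equation}

The second part of the next corollary contains \cite[Theorem~4.7]{DLV}, since its hypothesis is supplied by the $(s,q,p,t)$-Poincar\'e inequality assumed there.

\begin{corollary}\label{c.bdry}
Let $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$. Then $|u_B|\le C\,G(B)$. If in addition $\bigl(\fint_B|u-u_B|^q\,dx\bigr)^{1/q}\le c_P\,G(\lambda B)$ for some $q,\lambda\ge1$ and $c_P>0$, then
\[
\biggl(\fint_B|u(x)|^q\,dx\biggr)^{p/q}\le Cr^{sp}\fint_{\lambda B}g_{u,s,t,\lambda B}(x)^p\,dx.
\]
\end{corollary}

\begin{proof}
Let $B'=B(w,r/3)$. Since $\delta<r$ on $B'$ and $u=0$ on $E$, H\"older's inequality, Theorem~\ref{t.suff} for $B'$ and doubling give $|u_{B'}|\le C\,G(B)$. By doubling and \eqref{e.poinc}, also $|u_B-u_{B'}|\le C\,G(B)$. This proves the first claim. The second follows from Minkowski's inequality, because $G(B)\le C\,G(\lambda B)$.
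\end{proof}

The usual telescoping argument, as in \cite[Theorem~5.1]{DLV}, now gives the pointwise inequality. We write $M_\beta f(x)=\sup_{r>0}r^\beta\fint_{B(x,r)}|f(y)|\,dy$.

\begin{corollary}
Let $\alpha<s$, $0<\delta(x)<\diam(E)$ and $B=B(x,2\delta(x))$. Then
\[
|u(x)|\le C\,\delta(x)^{s-\alpha}\bigl(M_{\alpha p}(\chi_B\,g_{u,s,t,B}^p)(x)\bigr)^{1/p}.
\]
\end{corollary}

\begin{proof}
Pick $w\in E$ with $d(x,w)<3\delta(x)/2$ and let $B'=B(w,\delta(x)/2)$, so that $B'\subset B\subset7B'$. By \eqref{e.poinc}, Corollary~\ref{c.bdry} and doubling,
\[
|u_B|\le|u_B-u_{B'}|+|u_{B'}|\le C\,G(B)+C\,G(B')\le C\,G(B).
\]
Let $B_j=2^{-j}B$. Continuity gives $u_{B_j}\to u(x)$, and so by \eqref{e.poinc}
\[
|u(x)|\le|u_B|+\sum_{j=0}^\infty|u_{B_{j+1}}-u_{B_j}|\le C\sum_{j=0}^\infty G(B_j).
\]
Finally, $G(B_j)\le(2^{1-j}\delta(x))^{s-\alpha}\bigl(M_{\alpha p}(\chi_B\,g_{u,s,t,B}^p)(x)\bigr)^{1/p}$, and the resulting geometric series converges because $\alpha<s$.
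\end{proof}

\end{document}
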